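# Distribution of critical correlations on random-bond Ising strips: all cumulants and a three-loop scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-spin correlation function $G$ of the critical random-bond Ising ferromagnet on long strips of width $L$. The scaling theory of de Queiroz and Stinchcombe describes $\ln G$ by three undetermined amplitudes, for its mean, width ($w$) and skewness ($s$). We obtain every cumulant of $\ln G$ to leading and next-to-leading order in the running disorder strength $g(L)\simeq 1/(2\ln L)$. Both $w$ and $s$ vanish as $(\ln L)^{-1/2}$, with the universal ratio $s/w\to-12\ln 2/\pi$. We also calculate the decay rates of all moments of $G$ through three loops. To this order, the multiscaling part of the $n$th rate has its one-loop form, with the coupling taken at the length $2^nL$. A published two-loop constant for the random Potts model is corrected. With no adjustable parameter, the results reproduce existing transfer-matrix data for the second to fourth moments to within 3%.

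## I. Introduction

Critical correlations in a random magnet do not self-average, so they must be described by a probability distribution. De Queiroz and Stinchcombe [1] studied the distribution of $G=\langle\sigma_0\sigma_R\rangle$ on random-bond Ising strips. They argued that, for $R\gg L$, the first three cumulants of $\ln G$ behave as

$$\kappa_1\simeq m\,R/L,\qquad \kappa_2\simeq w^2R/L,\qquad \kappa_3\simeq s\,w^3R/L ,\tag{1}$$

where $m$, $w$ and $s$ become universal on wide strips. They found $s<0$ numerically, but their theory does not give the values of the amplitudes.

Field-theoretic work treats the disorder as a marginally irrelevant interaction between replicas [2]. Ludwig's one-loop result $\overline{G^n}\sim R^{-n/4}(\ln R)^{n(n-1)/8}$ [3], where the bar is the disorder average, carries over to strips [4–6]. It fixes the leading logarithms in $m$ and $w$, but gives no skewness. Lessa and de Queiroz [6] measured corrections only about one third as large as these leading logarithms.

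Beyond one loop, the first moment is known to three loops [7] and the second to two loops [8]. Lewis [9] gave a two-loop formula for general $n$, one coefficient of which we find to be incorrect. On the rigorous side, recent preprints prove quenched convergence of interfaces to SLE at weak disorder [10]. Subject to stated estimates, they also prove $\overline{G^2}/\overline G^{\,2}=(\ln R)^{1/4+o(1)}$ in the plane [11]. We know of no calculation of the higher cumulants, or of general moments at three loops.

We take a square-lattice strip, periodic across its width, with independent bonds $J_e=J_0$ or $rJ_0$ of equal probability, at the self-dual temperature. With $K_e=J_e/k_BT$, this means

$$u_e\equiv\ln\sinh 2K_e=\pm\varepsilon .\tag{2}$$

The case $r=1/4$ of Refs. [1,6] has $\varepsilon=0.8805$. For $R\gg L$ we define decay rates $x_n(L)$ by

$$\overline{G^n}\sim e^{-2\pi x_nR/L},\qquad \kappa_k\simeq-\frac{2\pi R}{L}\,\partial_n^kx_n\big|_{n=0}.\tag{3}$$

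We use the standard renormalisation-group description of this model [2,3,7]. Up to inverse powers of $L$, $x_n(L)$ is a power series in one running coupling, which obeys

$$dg/d\ln L=-2g^2+2g^3+O(g^4).\tag{4}$$

The two coefficients shown do not depend on how $g$ is defined.

Our main results are

$$\boxed{\;x_n(L)=\frac n8\left[1-g(L)^3\right]-\frac{n(n-1)}8\,g(2^nL)+O(g^4)\;}\tag{5}$$

and, for every $k\ge2$,

$$\boxed{\;\kappa_k\simeq\frac{2\pi R}{L}\,c_k\,g^{k-1}\,[1+O(g)],\qquad c_k=(-1)^k\,\partial_\mu^{k-2}\big[\Delta'(\mu)^k\big]_{\mu=0}\;}\tag{6}$$

Here $\Delta$ is the gap function of the pure strip, Eq. (20). The $O(g)$ corrections for all $k$ are generated by Eq. (26). Eliminating $g$ gives a relation between the measurable amplitudes of Eq. (1):

$$s=-\frac{12\ln2}{\pi}\,w\left[1-\frac{2+4\ln 2}{\pi}\,w^2+O(w^4)\right].\tag{7}$$

These results are derived in renormalised perturbation theory. They are asymptotic statements for large $L$, and we do not claim rigorous bounds on the remainders at fixed disorder.

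In Section II we obtain the leading constant of Eq. (7) directly on the lattice. Section III treats the averaged correlation, and Section IV the full distribution. In Section V we fix the scale of $g$ for binary disorder and compare with published data. Throughout, $a\equiv\ln2$.

## II. Intrinsic fluctuations at weak disorder

Let $F=\ln G$, and let subscripts denote derivatives with respect to the $u_e$. Taylor expansion about $u=0$ gives

$$\kappa_2=\varepsilon^2\sum_eF_e^2+O(\varepsilon^4),\qquad \kappa_3=3\varepsilon^4\sum_{e\ne f}F_eF_{ef}F_f+O(\varepsilon^6).\tag{8}$$

Both the numerator and the denominator of $G$ satisfy $\partial^2Z/\partial K_e^2=Z$. Since $dK/du=\frac12\tanh2K$, it follows for arbitrary couplings that

$$F_{ee}=F_e(b_e-F_e),\qquad b_e=\mathrm{sech}^2\,2K_e-E_e\tanh2K_e ,\tag{9}$$

where $E_e$ is the correlation of the two spins joined by $e$.

The pure strip has a gap, so end effects contribute $O(1)$ to Eq. (8) as $R\to\infty$. For uniform couplings, $u_1$ along the strip and $u_2$ across it, $F=-R\,\phi(u_1,u_2)+O(1)$. A bond of orientation $i$ lying between the spins therefore has $F_e=-\phi_i/L$, and

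$$\sum_{e,f}F_eF_{ef}F_f\simeq-\frac R{L^2}\sum_{i,j}\phi_i\phi_{ij}\phi_j .$$

Kaufman's spectrum [12] gives

$$\phi=K_1^*-K_2+\{\gamma\},\qquad \cosh\gamma(k)=2e^{(u_2-u_1)/2}\sqrt{\cosh u_1\cosh u_2}-e^{u_2-u_1}\cos k ,\tag{10}$$

where $\sinh 2K_1^*=e^{-u_1}$ and $\{f\}\equiv\frac12\sum_{j=1}^{2L-1}(-1)^{j-1}f(\pi j/L)$. With $p=1-\cos k$, define

$$I_1=\{p^{1/2}(2+p)^{-1/2}\},\quad I_2=\{p^{-1/2}(2+p)^{-1/2}\},\quad I_3=\{p^{1/2}(2+p)^{-3/2}\}.$$

Differentiating Eq. (10) at $u=0$, we find

$$\phi_{1},\phi_2=-8^{-1/2}\mp I_1,\qquad \phi_{11},\phi_{22}=\tfrac12I_2+I_3\pm32^{-1/2},\qquad\phi_{12}=\tfrac12I_2-I_3 .\tag{11}$$

To lowest order in $\varepsilon$, then,

$$w^2=\varepsilon^2\left(\tfrac14+2I_1^2\right),\qquad s\,w^3=-3\varepsilon^4\left[\frac{I_1+I_2+16I_1^2I_3}{4L}+O(L^{-1})\right].\tag{12}$$

The last term accounts for $e=f$, where Eq. (9) gives $F_{ee}=O(1/L)$.

The summands of $I_1$ and $I_3$ are smooth on $[0,2\pi]$ and vanish at its ends, so these alternating sums are $O(1/L)$. The summand of $I_2$ is $1/k+1/(2\pi-k)$ plus a smooth function, so $I_2=La/\pi+O(1)$. Hence $s/w\to-12a/\pi$ as $L\to\infty$. The factor $\ln 2$ is the alternating harmonic series over periodic and antiperiodic fermion modes. No replicas or continuum limit have been used.

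## III. Averaged and pure-system correlations

We now rescale the strip to a cylinder $x=(\theta,\tau)$ of circumference $2\pi$, and write $\int_x=\int d^2x/2\pi$. The disorder adds $\int_x\mu(x)\mathcal E(x)$ to the critical action. Here $\mathcal E$ is the unit-normalised energy operator and $\mu$ is the fermion mass, positive above $T_c$.

By Eq. (10), a uniform $u$ corresponds to $\mu=-uL/(\sqrt2\pi)$. Since there are two bonds per site,

$$\overline{G^n}\propto\int D\mu\,\exp\Big(-\frac1{2g_0}\int_x\mu^2+n\ln G[\mu]\Big),\qquad g_0=\frac{\varepsilon^2}{2\pi}.\tag{13}$$

For $n=1$ it is simplest to use $N\to0$ replicas, with weight $\exp(g\sum_{i<j}\int_x\mathcal E_i\mathcal E_j)$ and insertions kept at least $r_0$ apart. One replica is in the spin state and the others are in the vacuum. With $\rho^2=2(\cosh\tau-\cos\theta)$, the pure correlators are [13]

$$\langle\mathcal E\mathcal E\rangle_0=\rho^{-2},\qquad \langle\mathcal E\mathcal E\rangle_\sigma=\tfrac14+\rho^{-2}\cos\theta .\tag{14}$$

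A vacuum replica must carry an even number of insertions. Thus there is no term of order $g$. At order $g^2$ only a doubly linked pair of replicas contributes, and at order $g^3$ only a triangle. For the triangle, the map to the plane gives

$$\int_y\rho^{-2}(y)\,\rho^{-2}(x-y)=\rho^{-2}(x)\ln\!\big[\rho^2(x)/r_0^2\big].\tag{15}$$

After subtracting the vacuum energy we have

$$x_1=\frac18-\frac{N-1}2\,g^2M(0)-\binom{N-1}2g^3\big[M'(0)-M(0)\ln r_0^2\big],\tag{16}$$

$$M(\nu)=\int_x\Big(\frac14-\frac{1-\cos\theta}{\rho^2}\Big)\rho^{2\nu-2}.$$

The bracket has zero angular average as $x\to0$. Hence $M$ is analytic near $\nu=0$, and the isotropic corrections to Eq. (15) at $|x|\sim r_0$ drop out.

We use the standard integral, continued analytically in $p$,

$$A_l(p)\equiv\int_x\rho^{-2p}\cos l\theta=\frac{\Gamma(1-p)\,\Gamma^2\!\big(\frac{l+p}2\big)}{2\,\Gamma(p)\,\Gamma^2\!\big(1+\frac{l-p}2\big)} .\tag{17}$$

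It satisfies $A_1(2-\nu)=-\frac14A_0(1-\nu)$. Therefore $M(\nu)=-A_0(2-\nu)=\nu/8+O(\nu^2)$, and at $N=0$

$$x_1=\tfrac18(1-g^3)+O(g^4).\tag{18}$$

The coefficient agrees with the anomalous dimension found in the plane in Ref. [7]. On the strips of Ref. [1] we shall find $g<0.1$. The averaged and pure decay rates then differ by less than 0.1%, consistent with the near equality of correlations reported there.

## IV. Probability distributions: scaling theory

### A. Relevant graphs

Expand $\ln G[\mu]$ in powers of $\mu$, and regard each term as a vertex in Eq. (13). A connected graph with $V$ vertices and $P$ disorder lines carries the factor $n^Vg_0^P=t^Vg_0^{P-V}$, where $t=g_0n$. Sorting graphs by their number of cycles, $P-V+1$, gives

$$x_n=g_0^{-1}X_0(t)+X_1(t)+g_0X_2(t)+\dots\tag{19}$$

We borrow this organisation from the large-charge expansion of pure field theories [14]. The term of order $g_0^P$, usually called the $P$-loop term, is a polynomial in $n$ of degree $P+1$ that vanishes at $n=0$. Trees give its highest coefficient, and graphs with one cycle give the next.

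### B. Leading order for all cumulants

Far from the two spins the vertices are translation invariant, so every line of a tree carries zero momentum. The trees therefore involve only the gap at uniform mass. This is the scaling limit of $L\phi/2\pi$ [15]:

$$\Delta(\mu)=\frac18+\frac\mu2+\sum_{j\ge1}(-1)^{j-1}\Big[\sqrt{j^2/4+\mu^2}-\frac j2\Big]=\frac18+\frac\mu2+a\mu^2-\frac34\zeta(3)\mu^4+\dots\tag{20}$$

The sum of all trees is the stationary value

$$X_0(t)=t\,\Delta(\mu)+\tfrac12\mu^2,\qquad \mu=-t\,\Delta'(\mu),\tag{21}$$

taken on the branch through $\mu=0$. Its expansion is

$$X_0=\frac t8-\frac{t^2}{8(1+2at)}-\frac{3\zeta(3)}{64}t^5+O(t^6).\tag{22}$$

By stationarity, $X_0'(t)=\Delta(\mu(t))$. Lagrange inversion of $\mu=-t\Delta'(\mu)$ then gives $X_0^{(k)}(0)=(-1)^{k-1}\partial_\mu^{k-2}(\Delta'^k)|_0$. With Eq. (3), this is Eq. (6). The first values are

$$c_2=\tfrac14,\qquad c_3=-\tfrac32a,\qquad c_4=12a^2,\qquad c_5=-120a^3+\tfrac{45}8\zeta(3).$$

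The first two reproduce the large-$L$ limit of Eq. (12).

### C. Next-to-leading order

The graphs with one cycle sum to $\frac12\mathrm{Tr}\ln(1+tH)$. Here $H$ is the Hessian of $-\ln G[\mu]$ at the mass of Eq. (21), and the trace is per unit length.

The kernel of $H$, with respect to $\int_x$, is the fermion bubble in the periodic sector (P, integer $k$) minus that in the antiperiodic sector (A, half-integer $k$):

$$h(x)=\big[\mu^2D^2-(\nabla D)^2\big]^{\rm P}_{\rm A},\qquad D(x)=\sum_k\frac{e^{ik\theta-\omega_k|\tau|}}{2\omega_k}.\tag{23}$$

In this expression $\omega_k=\sqrt{k^2+\mu^2}$, except that $\omega_0=-\mu$. This choice continues the spin state analytically from the ordered side. Writing $h=\sum_lh_l(\tau)e^{il\theta}$, we have

$$h_l(\tau)=-\frac14\Big[\sum_k\Big(1+\frac{k(k+l)-\mu^2}{\omega_k\omega_{k+l}}\Big)e^{-(\omega_k+\omega_{k+l})|\tau|}\Big]^{\rm P}_{\rm A}.\tag{24}$$

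The kernel is at most logarithmically singular at $x=0$, so only $\mathrm{Tr}\,H$ needs a cutoff. We define it as the average of $h$ over the circle $|x|=r_0$.

Write $D=K_0(|\mu x|)+d(x)$, where $K_0$ is the Bessel function and $d$ is an even, regular solution of $\nabla^2d=\mu^2d$. The circular average of $\nabla K_0\cdot\nabla d$ tends to $-\mu^2d(0)/2$. Thus, with $d$ evaluated at the origin,

$$\mathrm{Tr}\,H=\mu^2(d_{\rm P}-d_{\rm A})\,(2K_0+d_{\rm P}+d_{\rm A}+1).$$

The mode sums give $d_{\rm P}-d_{\rm A}=-\Delta'/\mu$ and $K_0+d_{\rm A}=\ln(4/r_0)+\chi(\mu)$, where

$$\chi(\mu)=\sum_{k=1/2,\,3/2,\dots}\big(\omega_k^{-1}-k^{-1}\big)=O(\mu^2).$$

With $\ln\Lambda=\ln(4/r_0)+\frac12$, it follows that

$$\mathrm{Tr}\,H=\Delta'^2-2\mu\Delta'\,[\ln\Lambda+\chi(\mu)].\tag{25}$$

By Eq. (21), the cutoff enters $x_n$ as $\mu^2\ln\Lambda$. It combines with the term $\mu^2/2g_0$ into a renormalised coupling, $1/\bar g=1/g_0+2\ln\Lambda$. This recovers the first coefficient of Eq. (4) for every $t$, which checks the normalisations. Replacing $g_0$ by $\bar g$ throughout, we are left with the finite result

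$$X_1(t)=\tfrac12t\,\Delta'(\mu)^2+\mu^2\chi(\mu)+\tfrac12\mathrm{Tr}\big[\ln(1+tH)-tH\big].\tag{26}$$

### D. Three-loop scaling law

We need $X_1$ through order $t^3$. Write $H=H_0+\mu H_1+O(\mu^2)$, and set $z=e^{-|\tau|}$ and $v=\tanh(|\tau|/2)$.

At $\mu=0$ the sums in Eq. (24) are geometric. Terms odd in $\mu$ arise only from $\omega_0$. The kernels of $H_0$ and $H_1$ are therefore

$$h_l^{(0)}=\tfrac12\big(\delta_{l0}-v\,z^{|l|}\big),\qquad h^{(1)}_{l\neq0}=-\tfrac12\big(|l|^{-1}+|\tau|\big)z^{|l|},\qquad h_0^{(1)}=0.\tag{27}$$

Summing over $l$, we obtain

$$\mathrm{Tr}\,H_0^2=\frac12\int_0^1\Big(\frac2{1+v}-v\Big)dv=a-\frac14 ,\tag{28}$$

$$\mathrm{Tr}\,H_0H_1=-\int_0^1\Big[\frac{(1-z)\ln(1-z^2)}{z(1+z)}+\frac{z\ln z}{(1+z)^2}\Big]dz=\Big(2a^2-\frac{\pi^2}{12}\Big)+\Big(\frac{\pi^2}{12}-a\Big)=2a^2-a.\tag{29}$$

For the cubic trace we order the three values of $\tau$, which gives a factor 6. Let $v$ and $v'$ refer to the two consecutive intervals, and put $f(v)=(1-v)/(1+v)$. Then

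$$\begin{aligned}\tfrac23\mathrm{Tr}\,H_0^3&=\int_0^1\!\!\int_0^1f(v)f(v')\frac{2+vv'}{(1+vv')^2}\,dv\,dv'\\&=\int_0^1\frac{1+2v-v^2}{(1+v)^2}\Big[\frac{2}{1-v}\ln\frac2{1+v}-\frac{\ln(1+v)}v\Big]dv\\&=\int_0^1\frac{1+2v-v^2}{(1+v)^2}\ln(1+v)\,dv=2a^2-a .\end{aligned}\tag{30}$$

For the second line, use $(1+vv')^{-2}=\partial_v[v/(1+vv')]$, integrate by parts, and integrate over $v'$. For the third, substitute $v\to f(v)$ in the first term.

Equation (21) gives $\Delta'=\frac12(1+2at)^{-1}+O(t^3)$ and $\mu=-t/2+O(t^2)$. Equation (26) then becomes

$$X_1=\frac t8+\Big(\frac1{16}-\frac{3a}4\Big)t^2+\frac{5a^2-a}2\,t^3+O(t^4).\tag{31}$$

At each order through $\bar g^3$ we now know the two highest coefficients in $n$, from Eqs. (22) and (31). We also know the values at $n=0$ and, from Eq. (18), at $n=1$. Together these give

$$x_n=\frac n8(1-\bar g^3)-\frac{n(n-1)}8\Big\{\bar g+\big(4a-\tfrac12-2an\big)\bar g^2+\big[4a^2n^2+(4a-16a^2)n+c\big]\bar g^3\Big\}+O(\bar g^4).\tag{32}$$

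The one remaining constant, $c$, is independent of $n$ and only redefines the coupling. Setting $g=\bar g+(4a-\frac12)\bar g^2+c\,\bar g^3$, we find

$$x_n=\frac n8(1-g^3)-\frac{n(n-1)}8\Big\{g+na\,(-2g^2+2g^3)+4(na)^2g^3\Big\}+O(g^4).\tag{33}$$

By Eq. (4), the expression in braces is the Taylor expansion of $g$ at $\ln L+n\ln2$. This establishes Eq. (5). Equivalently, $(nx_1-x_n)/[n(n-1)]$ depends on $n$ and $L$ only through $2^nL$, up to $O(\ln^{-4}L)$.

The second coefficient of Eq. (4) was not used to obtain Eq. (33), where it emerges from the traces. The idea of absorbing such constants into a state-dependent coupling comes from Lukyanov's work on the Heisenberg chain [16]. The $\zeta(3)$ term in Eq. (22) shows that Eq. (5) does acquire corrections at four loops.

Equations (3) and (33) give the amplitudes of Ref. [1], each with an error $O(g^4)$:

$$m=-\frac\pi4(1+g-g^3),\qquad w^2=\frac\pi2\big[g+2a(g^2-g^3)\big],\qquad s\,w^3=-3\pi a\big[g^2+(2a-1)g^3\big].\tag{34}$$

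Equation (7) follows. On very wide strips, $w^2\simeq\pi/(4\ln L)$ and $s\simeq-6\ln2/\sqrt{\pi\ln L}$.

### E. Dependence on $R/L$

The leading order extends to any fixed $R/L$. Under conformal maps $\mu$ has weight one, so $\int\mu^2$ is invariant, and so are the tree graphs. These diverge only at the two spins.

Remove a small disc of radius $r_0$ around each spin. What remains of the strip is conformally equivalent to a cylinder of length $2\ln(\rho/r_0)$, where $\rho=2\sinh(\pi R/L)$. By Section IV B, the trees contribute $c_kg^{k-1}$ to $\kappa_k$ per unit length of that cylinder, plus end terms. The end terms are the same as in the plane. Hence, for $k\ge2$,

$$\kappa_k(R,L)=\kappa_k(R,\infty)+2c_k\,g^{k-1}\ln\frac{\sinh(\pi R/L)}{\pi R/L}+O(g^k).\tag{35}$$

All cumulants therefore share one crossover function of the scaling variable identified in Ref. [1].

In the plane the same argument gives $d\kappa_k/d\ln R\simeq2c_kg(R)^{k-1}$. For $k=2$ this is Ludwig's $\frac14\ln\ln R$. Each higher cumulant tends to a finite limit, with the correction $-c_k\,g(R)^{k-2}/(k-2)$.

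### F. Random-bond Potts model

Let $y=2-2x_{\mathcal E}$, where $x_{\mathcal E}$ and $x_\sigma$ are the energy and spin dimensions of the pure Potts model. Equation (36) of the arXiv version of Ref. [9] amounts to

$$x_n=nx_\sigma-\frac{n(n-1)}{32}\Big\{2y+\Big[\frac{11}{12}-4\ln2+\frac{\alpha}{24}(n-2)\Big]y^2\Big\}+O(y^3),\tag{36}$$

with $\alpha=33-29\pi/\sqrt3\approx-19.6$. (We have not seen the erratum to that paper.)

The $n^3y^2$ term comes from a single tree, $\frac12n^3g_*^2\Delta'^2\Delta''$, where $g_*=y/2+O(y^2)$ is the fixed-point coupling. The integral defining $\Delta''$ converges at $y=0$, so $\Delta'$ and $\Delta''$ may be given their Ising values. The term is then $n^3y^2\ln2/16$, which requires

$$\alpha=-48\ln2\approx-33.3 .$$

The $n=2$ result of Ref. [8] is unaffected, and the square bracket simplifies to $\frac{11}{12}-2n\ln2$. The lattice calculation of Section II confirms this cubic coefficient independently.

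## V. Contact with numerical results

### A. Scale of the coupling

Equation (4) leaves one non-universal integration constant. We fix it from the variance, which for binary disorder is

$$\kappa_2=\varepsilon^2\sum_eF_e^2+\varepsilon^4\Big[\sum_{e,f}F_eF_{eff}-\frac23\sum_eF_eF_{eee}+\frac12\sum_{e\ne f}F_{ef}^2\Big]+O(\varepsilon^6).\tag{37}$$

Let $Q_1,Q_2,Q_3$ be the three terms in brackets, each divided by $\sum_eF_e^2\simeq R/4L$. We evaluate them for large $L$.

*First term.* By Eq. (9), $Q_1=db/du-2\,dF_e/du$ for a uniform shift $u$. Equation (20) gives $dF_e/du=-a/\pi$. Averaged over the two orientations, the free energy of the pure strip gives

$$b=-\tfrac12\tanh u-\frac{\sinh u}{L}\sum_{j\ \rm odd}\frac1{\sinh\gamma(\pi j/L)} .$$

At criticality the sum is $(L/\pi)\ln(2^{5/2}e^{\gamma_E}L/\pi)$ for large $L$ [15], where $\gamma_E$ is Euler's constant. Hence

$$Q_1=-\tfrac12-\pi^{-1}\ln\big(2^{1/2}e^{\gamma_E}L/\pi\big).$$

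*Second term.* Using $E_e=2^{-1/2}$ and $\partial E_e/\partial K_e=1-E_e^2$, Eq. (9) gives $F_{eee}\simeq-\frac78F_e$. Thus $Q_2=\frac7{12}$.

*Third term.* Pairs of bonds separated by a distance of order $L$ contribute $\pi^{-1}\mathrm{Tr}\,H_0^2$. Nearby pairs also contribute, because they have $F_{ef}\simeq C_{ef}F_e$ with $C_{ef}$ of order one.

To find $C_{ef}$ we use the network representation [17], $Z^2\propto\det(1-U)\prod_e\cosh2K_e$. Each bond rotates two amplitudes by $\vartheta_e$ or $\vartheta_e-\pi/2$, according to its orientation, where $\tan\vartheta_e=e^{u_e}$. Let $\Omega$ be the $2\times2$ rotation generator and $S=e^{\pi\Omega/4}$. At the pure critical point, the blocks of $U$ connecting the two orientations are $P_+S$ and $P_-S^{-1}$, with

$$P_\pm=\mathrm{diag}\big(e^{i(k_x\pm k_y)/2},\,e^{-i(k_x\pm k_y)/2}\big).$$

In terms of $\mathcal G=(1-U)^{-1}$, for $e\neq f$,

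$$\partial^2\ln Z/\partial\vartheta_e\partial\vartheta_f=-\tfrac12\mathrm{tr}(\mathcal G_{ef}\Omega\,\mathcal G_{fe}\Omega).$$

At order $1/L$, the two sectors differ by the antisymmetric combination of the two zero modes at $\mathbf k=0$. This adds $2F_e\Omega$ to $\mathcal G_{ef}$ for parallel bonds, and $2F_eS^{\pm1}\Omega$ for perpendicular ones. For perpendicular bonds the resulting traces are proportional to $\mathrm{tr}(P_\pm\Omega)=0$. For parallel bonds, $C_{ef}$ has the Fourier transform

$$\tfrac12\mathrm{tr}\,[\mathcal G(\mathbf k)\Omega]=\pm\frac{\cos k_x-\cos k_y}{2(2-\cos k_x-\cos k_y)} .$$

Parseval's identity gives $\sum_fC_{ef}^2=\frac14-\frac1{2\pi}$. With Eq. (28), $Q_3=\frac18+(a-\frac12)/\pi$.

Equating $w^2=\frac14\varepsilon^2[1+(Q_1+Q_2+Q_3)\varepsilon^2]$ with Eq. (34), we obtain

$$\frac1{g(L)}=\frac{2\pi}{\varepsilon^2}+2\ln L+C_0,\qquad C_0=2\gamma_E+\ln\frac2{\pi^2}+1-\frac{5\pi}{12}=-0.751 .\tag{38}$$

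The omitted terms are $O(\varepsilon^2\ln L)$.

### B. Comparison with published data

We report no new simulations. The theoretical values below come from Eqs. (5), (34) and (38) at $r=1/4$, with nothing fitted.

For $L=5$ we have $g=0.095$, and

$$s=-6\ln2\,\sqrt{2g/\pi}\,\big[1-(1+\ln2)g\big]=-0.86 .$$

The skewness $s\,(R/L)^{-1/2}$ compares with Ref. [1] as follows.

| $R$ | 7 | 20 | 50 | 100 |
|---|---|---|---|---|
| Transfer matrix [1] | −0.67 | −0.41 | −0.24 | −0.19 |
| This work | −0.72 | −0.43 | −0.27 | −0.19 |

Lessa and de Queiroz fitted their $L=10$ data to $2x_n=n/4-\lambda_n/\ln L$ (Table II of Ref. [6]). Their $n=0$ entry refers to $\overline{\ln G}$.

| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| Transfer matrix [6] | −0.05(1) | −0.0012(7) | 0.081(1) | 0.218(2) | 0.405(4) |
| Leading logarithm [3] | −0.125 | 0 | 0.25 | 0.75 | 1.5 |
| This work | −0.048 | 0.0003 | 0.079 | 0.215 | 0.396 |

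The ratios of the $\lambda_n$ test the factor $2^n$ directly. One-loop theory requires $\lambda_3/\lambda_2=3$ and $\lambda_4/\lambda_2=6$, whatever the coupling. The measured ratios are $2.69(4)$ and $5.00(8)$, and Eq. (5) gives $2.73$ and $5.02$.

At these widths, we expect lattice corrections and the terms omitted from Eq. (38) to amount to several per cent. Agreement closer than that should not be taken as significant.

## VI. Conclusions

We have determined the amplitudes left open by the scaling theory of Ref. [1], and extended that description to all cumulants. At leading order they all follow from the temperature dependence of the gap of the pure strip. In particular, the skewness is negative because $\Delta''(0)=2\ln2$ is positive.

Through three loops, the $n$th moment probes the disorder at the length $2^nL$. Together with Eq. (38), this accounts for the gap between the measured logarithmic corrections and their asymptotic values.

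Two questions remain open. We have used Eqs. (21) and (26) only as generating functions about $t=0$, and have not excluded non-uniform disorder configurations that might dominate the far tails. It would also be of interest to prove Eq. (7) at fixed disorder, perhaps by the methods of Refs. [10,11].
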